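\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\as}{a_\text{s}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Energy Growth in Dilute Quantum Gases under Arbitrary Interaction Ramps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much energy a dilute quantum gas can gain in a time $t$ when its $s$-wave scattering length $\as$ leaves zero along an arbitrary ramp. For power-law ramps, Qi, Shi and Zhai found that the energy density grows by at most $24.2\,g_2(0)\sqrt t$, where $g_2(0)$ is the initial pair density and $\hbar=m=1$. At the same leading order in the density, we prove that every non-decreasing ramp obeys $\delta\mathcal E\le Kg_2(0)\sqrt t$, and that the best constant satisfies $81<K<400$. The power-law value is therefore not the universal maximum, and a double quench exceeds it more than threefold. If $1/\as$ may move backward by a total amount $W$, the largest gain is of exact order $g_2(0)\sqrt t\,(1+W^2t)$, so no bound survives for unrestricted ramps. The proof rests on an exact sum rule, which also shows that no non-decreasing ramp creates more dimers than a single quench.
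\end{abstract}

\maketitle

Near a Feshbach resonance, the scattering length $\as$ of an ultracold gas can be reshaped before the atoms have time to respond collectively \cite{Chin}. Experiments have used this control to produce atom-dimer interference \cite{Donley}, to quench Bose gases to unitarity \cite{Makotyn,Eigen}, and to follow the buildup of short-range correlations \cite{Journeaux}. The early response to a single quench is well understood in terms of two-body physics \cite{Sykes,Corson,Enss}. More general drives have been studied by perturbative and Bogoliubov methods \cite{Son,Huang,Cheng}, and in the mathematical theory of point interactions \cite{Correggi}.

Qi, Shi and Zhai \cite{QSZ} raised the question of whether the energy of an initially ideal gas has a maximum growth rate over all functions $\as(t)$. They solved the problem for $\as\propto t^\alpha$. The fastest growth in that family is
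\begin{equation}
\delta\mathcal E=4(2+\sqrt2)\sqrt\pi\,g_2(0)\sqrt t\approx24.2\,g_2(0)\sqrt t,
\label{old}
\end{equation}
reached for $\as=2\sqrt{t/\pi}$. Here and below $\hbar=m=1$, and $\sqrt t$ in an energy stands for $(\hbar^2/m)\sqrt{\hbar t/m}$. They proposed Eq.~(\ref{old}) as the limit for general ramps as well, and a test through the cloud size has since been suggested \cite{Peng}. To our knowledge, no bound has been proved for general ramps. In this letter we prove one, and we find that it differs from Eq.~(\ref{old}).

The reason for the difference is the shallow dimer at $\as>0$. A sudden step of $\as$ populates the dimer, which beats against the scattering states and makes the contact oscillate \cite{Corson}. A second step, timed at a crest of this oscillation, does far more work than a smooth ramp. One may then suspect that many well-timed steps could pump the gas without limit. We show that this is impossible while $\as$ only increases, because all the steps draw on one finite budget. A decrease of $\as$ refills the budget, and the energy gain is then controlled by the total size of such decreases.

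\textit{General Expression for the Energy Growth.} We use the setting of Ref.~\cite{QSZ}: a uniform gas with zero-range interactions, non-interacting at $t=0$, with pair density $g_2(0)$. All formulas are written for spin-$1/2$ fermions, whose ground state has $g_2(0)=n_\uparrow n_\downarrow$. For bosons, energy and dimer densities carry an extra factor $1/2$.

Let $\kappa=1/\as$, and write the relative wave function of a pair as $\psi\propto1+w(r,t)/r$. The scattered wave obeys
\begin{equation}
i\dot w=-w'',\quad w'(0,t)=-1-\kappa(t)q(t),\quad w(r,0)=0,
\label{pair}
\end{equation}
where $q(t)=w(0,t)$. We take one result from Ref.~\cite{QSZ}: at times much shorter than the many-body time, the contact is $\mathcal C=16\pi^2g_2(0)|q|^2$. (Their $\eta$ is $4\pi q$.) Tan's sweep theorem \cite{Tan}, $d\mathcal E=-\mathcal C\,d\kappa/4\pi$, then gives
\begin{align}
\delta\mathcal E&=4\pi g_2(0)E,\qquad dE=-|q|^2d\kappa,\label{sweep}\\
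E&=\|w'\|^2-\kappa|q|^2-2\re q,\label{E}
\end{align}
with $\|\cdot\|$ the $L^2$ norm on $r>0$. Our theorems are exact statements about Eq.~(\ref{pair}) at all times. For the gas they describe the leading order in the density, with three-body effects neglected, just as Eq.~(\ref{old}) does.

By a ramp we mean any real $\kappa(t)$ that has bounded variation away from $t=0$. Every ramp is a limit of staircases \cite{supple}. None of our bounds depends on the number of steps, so it suffices to prove them for staircases.

For each $\lambda>0$ define
\begin{align}
b_\lambda&=1+\lambda^2\int_0^\infty e^{-\lambda r}w\,dr,\\
G_\lambda&=\int_0^\infty\frac{p^2}{p^2+\lambda^2}|w_s(p)|^2dp,
\end{align}
where $w_s$ is the unitary sine transform of $w$. Thus $b_\lambda$ measures the pair amplitude within a distance $1/\lambda$, and $G_\lambda\ge0$ is the scattered weight at momenta above about $\lambda$. Our central tool is the sum rule \cite{supple}
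\begin{equation}
|b_\lambda|^2+\lambda^2(\kappa-\lambda)G_\lambda=1+\lambda^2\int_0^tG_\lambda\,d\kappa.
\label{sum}
\end{equation}
The left side is non-negative for $\lambda\le\kappa$. If $\as$ only increases, then $d\kappa\le0$, and so
\begin{equation}
\int_0^tG_\lambda\,|d\kappa|\le\frac1{\lambda^2}\qquad\text{for all }\lambda\le\kappa(t).
\label{budget}
\end{equation}
This is the budget mentioned above.

\textit{Dimer Density and Contact.} The dimer has the radial function $\sqrt{2\kappa}\,e^{-\kappa r}$, whose overlap with $r+w$ is $\sqrt2\,\as^{3/2}b_\kappa$. Setting $\lambda=\kappa$ in Eq.~(\ref{sum}) shows that every non-decreasing ramp produces a dimer density
\begin{equation}
n_\text{d}=8\pi\as^3g_2(0)|b_\kappa|^2\le8\pi\as^3g_2(0).
\label{dimer}
\end{equation}
This bound is sharp. A single quench attains it, because $w=0$ at the only instant when $\kappa$ changes.

To control the energy we must connect the budget to the contact. For any $w$, any real $\kappa$ and any $\mu>\lambda>0$, we show that \cite{supple}
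\begin{align}
(\mu-\kappa)|q|^2\le{}&E+\frac1\lambda+(\mu^2-\lambda^2)G_\lambda\nonumber\\
&+\frac{\mu+\lambda}{\lambda^2}\left(|b_\lambda|^2-1\right).
\label{contact}
\end{align}
The elapsed time enters through one more estimate, valid for every ramp:
\begin{equation}
G_\lambda\le\|w\|^2\le Dt^{3/2},\qquad D=3.65.
\label{norm}
\end{equation}
The power $t^{3/2}$ is familiar from the quench to unitarity \cite{Enss}.

\textit{Energy Growth Rate.} We classify ramps by their backtracking,
\begin{equation}
W=\int_{(0,t]}(d\kappa)_++\max\{0,-\kappa(t)\}.
\end{equation}
The first term is the total increase of $1/\as$. The second counts any final overshoot through the resonance.

Case I: $W=0$. Here $\as$ is positive and non-decreasing, and it may reach unitarity. Jumps, pauses and all power laws are allowed. Equations (\ref{sum}), (\ref{contact}) and (\ref{norm}) turn $dE=|q|^2|d\kappa|$ into a closed differential inequality, whose solution gives \cite{supple}
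\begin{align}
\delta\mathcal E(t)&\le13\times4\pi\as(t)g_2(0),\label{mf}\\
\delta\mathcal E(t)&\le Kg_2(0)\sqrt t,\qquad81<K<400.\label{main}
\end{align}
Here $K$ denotes the smallest constant valid for all such ramps, and its lower bound comes from the example below. Equation (\ref{main}) is our main result. It establishes the $\sqrt t$ law without any assumption on the shape of a non-decreasing ramp. Equation (\ref{mf}) adds that no timing of the steps can raise the energy above $13$ times its mean-field value.

The constant $K$ also governs the limit $t\to0$ considered in Ref.~\cite{QSZ}. There is a single non-decreasing ramp with \cite{supple}
\begin{equation}
\limsup_{t\to0}\frac{\delta\mathcal E(t)}{g_2(0)\sqrt t}=K.
\label{limsup}
\end{equation}
Moreover, Case I includes every ramp for which the rate $v_E=\lim_{t\to0}d\mathcal E/d\sqrt t$ exists and is positive. Indeed, Eq.~(\ref{sweep}) forces such a $\kappa$ to decrease near $t=0$. It must also diverge there, since a bounded monotone $\kappa$ gives $\delta\mathcal E=O(t)$. Hence $v_E\le Kg_2(0)$ whenever $v_E$ exists.

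Case II: $0<W<\infty$. There are universal constants $c_1,c_2>0$ such that, for all $t$ and $W$,
\begin{equation}
c_1\le\frac{\sup\delta\mathcal E(t)}{g_2(0)\sqrt t\,(1+W^2t)}\le c_2,
\label{W}
\end{equation}
where the supremum is over all ramps with backtracking at most $W$ \cite{supple}. The $\sqrt t$ law thus persists for $W\lesssim1/\sqrt t$. For larger $W$ the gain is of order $W^2t^{3/2}$, which corresponds to a density $g_2(0)t^{3/2}$ of pairs with energy $W^2$ each.

Case III: $W$ unrestricted. Equation (\ref{W}) shows that no bound exists. It is known that a sudden return to $\as=0$ at nonzero contact costs infinite energy \cite{Tan,Kerin}, but no return to zero is needed here. There is a ramp with $\as(t)>0$ and $\as(t)\to0$ for which $\limsup_{t\to0}\delta\mathcal E=\infty$ \cite{supple}. The exponent $1/2$ therefore fails together with the coefficient. In a real gas, the range of the potential limits the useful $W$.

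\textit{Example.} Quench to a finite $\as=a$ at time zero, wait for a time $t$, and then quench to unitarity. This ramp belongs to Case I. The wave at the end of the wait is known from Corson and Bohn \cite{Corson}: $q=aF(s)$, with $s=t/a^2$ and
\begin{align}
F(s)&=e^{is}\big(1+\operatorname{erf}\sqrt{is}\big)-1\nonumber\\
&=e^{is}-1+(1+i)\sqrt{\frac{2s}\pi}\sum_{j\ge0}\frac{(2is)^j}{(2j+1)!!}.
\end{align}
Only the second quench does work, so
\begin{equation}
\delta\mathcal E=\frac{4\pi|F(s)|^2}{\sqrt s}\,g_2(0)\sqrt t.
\end{equation}
Take $s=5/2$. The terms with $j\le12$ sum to $-0.11026+0.74110\,i$, and the alternating real and imaginary tails are below $10^{-5}$. This gives $F=-2.875+1.394\,i$ and $|F|^2=10.21$, so that
\begin{equation}
\delta\mathcal E\approx81.15\,g_2(0)\sqrt t\qquad\text{for }a=\sqrt{2t/5}.
\label{double}
\end{equation}
This is $3.35$ times the value in Eq.~(\ref{old}). At the second quench, the contact is about ten times its mean-field value. The excess survives if the two steps are slightly rounded \cite{supple}.

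\textit{Summary.} We have bounded the energy growth of a dilute gas for general ramps of the scattering length, with three conclusions. (i) All non-decreasing ramps obey a $\sqrt t$ law. Its optimal coefficient lies between $81$ and $400$, well above the power-law value $24.2$. (ii) With backtracking $W$, the maximum gain is of exact order $\sqrt t\,(1+W^2t)$. (iii) Among non-decreasing ramps, the single quench creates the most dimers. Comparing Eqs.~(\ref{old}) and (\ref{double}) at equal $t$ would be a direct experimental test. We have not determined the exact value of $K$. We also leave open whether a non-decreasing ramp can stay above Eq.~(\ref{old}) at all short times, rather than along a sequence of times.

\begin{widetext}
\section*{Supplementary material:\\ Energy Growth in Dilute Quantum Gases under Arbitrary Interaction Ramps}

The first section proves Eqs.~(\ref{sum}), (\ref{contact}) and (\ref{norm}) and reduces general ramps to staircases. The second treats Case I, and the third treats Cases II and III.

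\section{Identities for the two-body problem}

A staircase is a ramp with finitely many steps, each at a finite value of $\kappa$. The function $w$ does not change at a jump. We write $H_\kappa$ for the self-adjoint operator $-\partial_r^2$ with boundary condition $z'(0)=-\kappa z(0)$. Its form domain is the Sobolev space $H^1$ for every $\kappa$.

\textit{Norm bound.} Let $f=re^{-\nu r}$, so that $f(0)=0$ and $f'(0)=1$. Then $z=w+f$ obeys the boundary condition of $H_\kappa$, and
\begin{equation}
i\dot z=H_{\kappa(t)}z+f'',\qquad z|_{t=0}=f.
\end{equation}
The homogeneous evolution is unitary, so Duhamel's formula gives $\|z\|\le\|f\|+t\|f''\|$. Since $\|f\|^2=1/(4\nu^3)$ and $\|f''\|^2=5\nu/4$,
\begin{equation}
\|w\|\le\nu^{-3/2}+\tfrac{\sqrt5}2\,t\,\nu^{1/2}.
\end{equation}
The choice $\nu^2=6/(\sqrt5\,t)$ yields $\|w\|^2\le16(\sqrt5/6)^{3/2}t^{3/2}<3.65\,t^{3/2}$, which is Eq.~(\ref{norm}).

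Duhamel's formula also shows that $w$ is continuous in $H^1$. The quantities $E$, $b_\lambda$ and $G_\lambda$ are continuous on $H^1$. Conservation laws at fixed $\kappa$ therefore need only be checked on the dense set of smooth data compatible with the boundary condition.

\textit{Energy and sum rule.} At fixed $\kappa$, integration by parts gives $d\|w'\|^2/dt=2\re[(1+\kappa q)^*\dot q]$. Hence the quantity $E$ in Eq.~(\ref{E}) is constant between jumps. At a jump it changes by $-|q|^2\Delta\kappa$, in agreement with Eq.~(\ref{sweep}).

Let $R_D$ and $R_N$ be the inverses of $-\partial_r^2+\lambda^2$ with Dirichlet and Neumann conditions, and put $\hat w=\int_0^\infty e^{-\lambda r}w\,dr$. Then
\begin{equation}
G_\lambda=\|w\|^2-\lambda^2\langle w,R_Dw\rangle,\qquad b_\lambda=1+\lambda^2\hat w.
\end{equation}
The function $\phi=R_Dw$ has $\phi(0)=0$, $\phi'(0)=\hat w$ and $\phi''=\lambda^2\phi-w$. At fixed $\kappa$, we use $\dot w=iw''$ and $w'(0)=-1-\kappa q$ and integrate by parts:
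\begin{align}
\frac d{dt}\|w\|^2&=2\im[q^*w'(0)]=2\im q,\\
\frac d{dt}\langle w,R_Dw\rangle&=2\re\big[i\hat w^*q+i\langle\lambda^2\phi-w,w\rangle\big]=-2\im(\hat w^*q),\\
\frac{d\hat w}{dt}&=i\big[-w'(0)-\lambda q+\lambda^2\hat w\big]=i\big[b_\lambda+(\kappa-\lambda)q\big].
\end{align}
It follows that
\begin{equation}
\frac{dG_\lambda}{dt}=2\im(b_\lambda^*q),\qquad
\frac{d|b_\lambda|^2}{dt}=-2\lambda^2(\kappa-\lambda)\im(b_\lambda^*q).
\end{equation}
Thus $S_\lambda=|b_\lambda|^2+\lambda^2(\kappa-\lambda)G_\lambda$ is constant between jumps. It equals $1$ initially, and it changes by $\lambda^2G_\lambda\Delta\kappa$ at a jump. This proves Eq.~(\ref{sum}).

\textit{Contact inequality.} Let $w\in H^1$ have unitary cosine transform $w_c$, and set $y=\lambda\hat w$, so that $b_\lambda=1+\lambda y$. The kernel of $R_N-R_D$ is $e^{-\lambda(r+r')}/\lambda$. Therefore
\begin{equation}
G_\lambda=\frac{|y|^2}\lambda+\int_0^\infty\frac{p^2|w_c|^2}{p^2+\lambda^2}dp,\qquad
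\|w'\|^2=\int_0^\infty p^2|w_c|^2dp,\qquad
q-y=\sqrt{\frac2\pi}\int_0^\infty\frac{p^2w_c}{p^2+\lambda^2}dp.
\end{equation}
We apply the Cauchy--Schwarz inequality to the last integral, using $\frac2\pi\int_0^\infty\frac{p^2dp}{(p^2+\lambda^2)(p^2+\mu^2)}=\frac1{\mu+\lambda}$. This gives
\begin{equation}
(\mu+\lambda)|q-y|^2\le\int_0^\infty\frac{p^2(p^2+\mu^2)}{p^2+\lambda^2}|w_c|^2dp
=\|w'\|^2+(\mu^2-\lambda^2)\Big(G_\lambda-\frac{|y|^2}\lambda\Big).
\end{equation}
The right side of Eq.~(\ref{contact}) is consequently at least
\begin{align}
&(\mu+\lambda)|q-y|^2+\frac{\mu^2-\lambda^2}\lambda|y|^2+(\mu+\lambda)\Big(|y|^2+\frac{2\re y}\lambda\Big)+\frac1\lambda-2\re q-\kappa|q|^2\nonumber\\
&\qquad=(\mu-\kappa)|q|^2+\frac1\lambda\big|(\mu+\lambda)y-\lambda q+1\big|^2.
\end{align}
This proves Eq.~(\ref{contact}).

\textit{From staircases to general ramps.} Equation (\ref{pair}) is equivalent to the Volterra equation
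\begin{equation}
q(t)=\frac{e^{i\pi/4}}{\sqrt\pi}\int_0^t\frac{1+\kappa(\tau)q(\tau)}{\sqrt{t-\tau}}\,d\tau,
\end{equation}
which is the integrated form of Eq.~(2) of Ref.~\cite{QSZ}. Suppose that $\kappa_n$ are uniformly bounded and converge almost everywhere. The kernel is integrable, so Gronwall's inequality shows that $q_n$ converge uniformly. The $w_n$ then converge in $L^2$, because
\begin{equation}
\frac d{dt}\|w_n-w_l\|^2=-2\im\big[(q_n-q_l)^*(\kappa_nq_n-\kappa_lq_l)\big].
\end{equation}
A bounded ramp is thus the limit of the staircases that sample it and end at $\kappa(t)$. Sampling does not increase $W$.

If two ramps agree after time $\delta$, the difference of their solutions evolves unitarily from then on. By Eq.~(\ref{norm}),
\begin{equation}
\|w_1(t)-w_2(t)\|\le2\sqrt D\,\delta^{3/4}\qquad(t\ge\delta).
\label{memory}
\end{equation}
For a ramp that is unbounded at $t=0$, we switch the interaction on at time $\delta$ and let $\delta\to0$. Equation (\ref{memory}) shows that the limit exists. It is the unique solution with $\|w\|\to0$ as $t\to0$.

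Finally, $E$ is lower semicontinuous in $L^2$. To see this, use
\begin{equation}
\sup_r|w|^2\le2\|w\|\,\|w'\|.
\label{agmon}
\end{equation}
If $w_n\to w$ in $L^2$ with $E[w_n]$ bounded above, Eq.~(\ref{agmon}) implies first that $\|w_n'\|$ is bounded and then that $w_n(0)\to w(0)$. Since $\|w'\|\le\liminf\|w_n'\|$, we obtain $E[w]\le\liminf E[w_n]$.

Upper bounds on $E$ therefore pass from staircases to all ramps. So does Eq.~(\ref{dimer}), since $b_\lambda$ is continuous in $L^2$. Strict lower bounds on $E$ are stable under small $L^2$ changes of $w$, and in particular under rounding of the steps.

\section{Bound for non-decreasing ramps}

Consider a staircase with $W=0$ that ends at time $t$. Append a final jump to $\kappa=0$, which can only raise $E$. We regard each jump as a sweep through the intermediate values of $\kappa$ at frozen $w$. Then $\kappa$ passes once through every $k\ge0$. Let $w_k$ be the wave at that moment, with $w_k=0$ above the first step, and let $q_k=w_k(0)$. Define
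\begin{equation}
E(k)=\int_k^\infty|q_{k'}|^2dk',\qquad
X_\lambda(k)=\int_k^\infty G_\lambda[w_{k'}]\,dk',\qquad
Y(k)=\int_k^\infty G_{k'}[w_{k'}]\,dk'.
\end{equation}
These functions are continuous and piecewise smooth in $k$, and they vanish for large $k$. The function $E(k)$ is the energy (\ref{E}) when $\kappa=k$. The sum rule now reads
\begin{equation}
\frac{|b_\lambda|^2-1}{\lambda^2}=-(k-\lambda)G_\lambda-X_\lambda(k).
\end{equation}
Set $\lambda=k$ here, and note that $G_\lambda$ decreases with $\lambda$. This gives
\begin{equation}
0\le Y(k)\le X_k(k)\le k^{-2}.
\label{Y}
\end{equation}
Inserting the sum rule into Eq.~(\ref{contact}) gives, for all $\mu>\lambda>0$,
\begin{equation}
(\mu-k)|q_k|^2\le E(k)+\frac1\lambda+(\mu+\lambda)\big[(\mu-k)G_\lambda[w_k]-X_\lambda(k)\big].
\label{master}
\end{equation}

\textit{Small scattering lengths.} Choose $\lambda=k$ and $\mu=3k$ in Eq.~(\ref{master}). With Eq.~(\ref{Y}),
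\begin{equation}
2k|q_k|^2\le E+\frac1k+8k^2G_k-4kY.
\end{equation}
The combination $Z(k)=E-4kY$ satisfies $-dZ/dk=|q_k|^2-4kG_k+4Y$. Hence
\begin{equation}
-2k\frac{dZ}{dk}\le E+\frac1k+4kY=Z+\frac1k+8kY\le Z+\frac9k.
\end{equation}
Equivalently, $-d(\sqrt k\,Z)/dk\le\frac92k^{-3/2}$. Integration from $k$ to infinity gives
\begin{equation}
Z(k)\le\frac9k,\qquad E(k)=Z+4kY\le\frac{13}k.
\label{Z}
\end{equation}
At $k=\kappa(t)$, this is Eq.~(\ref{mf}).

\textit{Approach to unitarity.} Now fix $\lambda$, take $\mu=3\lambda$, and consider $0\le k\le\lambda$. Put
\begin{equation}
P(k)=E(k)+\frac1\lambda-4\lambda X_\lambda(k).
\end{equation}
Equation (\ref{master}) becomes $-(3\lambda-k)\,dP/dk\le P$. Thus $P/(3\lambda-k)$ cannot increase as $k$ is lowered. Using Eqs.~(\ref{Y}) and (\ref{Z}),
\begin{equation}
P(0)\le\frac32P(\lambda)\le\frac32\Big[Z(\lambda)+\frac1\lambda\Big]\le\frac{15}\lambda.
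\end{equation}
Equations (\ref{Y}) and (\ref{norm}) also give $X_\lambda(0)\le\lambda^{-2}+\lambda Dt^{3/2}$. Therefore
\begin{equation}
E(k=0)=P(0)-\frac1\lambda+4\lambda X_\lambda(0)\le\frac{18}\lambda+4D\lambda^2t^{3/2}.
\end{equation}
For $\lambda=0.85/\sqrt t$, the right side is below $31.73\sqrt t$. Hence $K\le4\pi\times31.73<400$. Together with Eq.~(\ref{double}), this proves Eq.~(\ref{main}).

\textit{Initial growth rate.} By scaling and the approximation argument above, there are staircases $\kappa_j>0$ on $(0,1]$ with $W=0$ and final energy above $K/4\pi-1/j$. Choose times $t_1>t_2>\cdots$ tending to zero, and set
\begin{equation}
\kappa(t)=t_j^{-1/2}\kappa_j(t/t_j)\qquad\text{for }t_{j+1}<t\le t_j.
\label{glue}
\end{equation}
This function is non-increasing if each ratio $t_{j+1}/t_j$ is small enough. In units with $t_j=1$, Eq.~(\ref{memory}) places $w(t_j)$ within $2\sqrt D(t_{j+1}/t_j)^{3/4}$ of the wave produced by $\kappa_j$ alone. By lower semicontinuity, a small enough ratio also ensures $E(t_j)/\sqrt{t_j}>K/4\pi-2/j$. This proves Eq.~(\ref{limsup}).

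\section{Generalization to ramps with backtracking}

\textit{Upper bound.} We again treat the jumps of a staircase as sweeps, starting from $\kappa=+\infty$. Let $d\rho=(-d\kappa)_+$ be the downward displacement, so that $dE\le|q|^2d\rho$. Let $k$ now denote the smallest value of $\kappa$ reached so far. Then $k\le\kappa\le k+W$. We split the ramp at the point where $k$ reaches
\begin{equation}
k_*=W+t^{-1/2}.
\end{equation}

Take any point with $k\ge k_*$, so that $\kappa\le2k$, and fix $\lambda=k/2$. Up to this point $\kappa-\lambda\ge k/2$, and hence $\lambda^2G_\lambda\le2S_\lambda/k$. Since $dS_\lambda=\lambda^2G_\lambda\,d\kappa$, we get $S_\lambda\le e^{2W/k}<8$. It follows that $|b_\lambda|^2<8$ and $G_\lambda<64/k^3$. Equation (\ref{contact}) with $\mu=6k$ then gives
\begin{equation}
4k|q|^2\le E+\frac ck,\qquad\text{so}\qquad dE\le\Big(E+\frac ck\Big)\frac{d\rho}{4k},\qquad c=2500.
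\end{equation}
Write $d\rho=|dk|+d\rho'$. The part $d\rho'$ only undoes earlier increases of $\kappa$, so its total is at most $W$. At a point where the running minimum is $k_0\ge k_*$, Gronwall's inequality yields
\begin{equation}
E\le\frac c4\,e^{W/4k_0}\int\Big(\frac k{k_0}\Big)^{1/4}\frac{d\rho}{k^2}
\le\frac c4\,e^{1/4}\Big(\frac4{3k_0}+\frac W{k_0^2}\Big)\le\frac c{k_0}\le c\sqrt t.
\end{equation}

After $k$ reaches $k_*$, we have $\kappa\le2k_*$. The remaining downward displacement is at most $k_*+W\le2k_*$. We now use Eq.~(\ref{contact}) with $\lambda=k_*$ and $\mu=6k_*$, together with Eq.~(\ref{norm}) and $|b_\lambda|^2\le2+\lambda^3\|w\|^2$. This gives
\begin{equation}
4k_*|q|^2\le E+B,\qquad B=\frac8{k_*}+42Dk_*^2t^{3/2}.
\end{equation}
Thus $E+B$ grows by at most a factor $e^{1/2}$ during the rest of the ramp, and $E\le e^{1/2}(c\sqrt t+B)$. Since $1/k_*\le\sqrt t$ and $k_*^2\le2W^2+2/t$, the upper bound in Eq.~(\ref{W}) follows.

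\textit{Lower bound.} For $W\sqrt t$ below any fixed constant, the double quench suffices. For large $W\sqrt t$, we create dimers, compress them, and release them. Quench to $a_0=\sqrt{t/3}$ at time zero. Lower $\as$ linearly in time to the value $\epsilon$ given by $1/\epsilon=1/a_0+W$, reaching it at time $t$. Then quench back to $a_0$. The backtracking is $W$, and we may assume $\epsilon\le a_0/4$.

When $\as$ is linear in time, the scaling transformation of Berry and Klein \cite{Berry} provides the function
\begin{equation}
\chi(r,\tau)=\sqrt{\frac2{\as}}\exp\Big[-\frac r{\as}+\frac{i\dot a_\text{s}r^2}{4\as}+i\int_0^\tau\frac{d\tau'}{\as^2}\Big].
\end{equation}
Direct substitution shows that $i\dot\chi=-\chi''$ and $\chi'(0)=-\kappa\chi(0)$. The function $r+w$ obeys the same two equations, so $\langle\chi,r+w\rangle$ is conserved. Since $|\dot a_\text{s}|a_0\le1/3$, its initial value satisfies
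\begin{equation}
|\langle\chi,r\rangle|=\sqrt2\,a_0^{3/2}\Big|\int_0^\infty x\,e^{-x-i\dot a_\text{s}a_0x^2/4}dx\Big|
\ge\sqrt2\,a_0^{3/2}\Big(1-\frac1{12}\int_0^\infty x^3e^{-x}dx\Big)=\frac{a_0^{3/2}}{\sqrt2}.
\end{equation}
At the end of the compression $|\langle\chi,r\rangle|\le\sqrt2\,\epsilon^{3/2}$, and therefore $|\langle\chi,w\rangle|\ge a_0^{3/2}/2$. At that time $\int|\chi|\,dr=\sqrt{2\epsilon}$, so $M=\sup_r|w|$ obeys
\begin{equation}
M^2\ge\frac{a_0^3}{8\epsilon}\ge\frac{a_0^3W}8.
\end{equation}
After the last quench, Eqs.~(\ref{E}), (\ref{norm}) and (\ref{agmon}) give
\begin{equation}
E\ge\frac{M^4}{4Dt^{3/2}}-\frac{M^2}{a_0}-2M.
\end{equation}
For large $W\sqrt t$ we have $M^2\gg t$, and the last two terms together are less than half of the first. Hence
\begin{equation}
E\ge\frac{a_0^6W^2}{512Dt^{3/2}}=\frac{W^2t^{3/2}}{13824\,D}.
\end{equation}
This completes the proof of Eq.~(\ref{W}).

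\textit{Unrestricted ramps.} Use these pulses as the $\kappa_j$ in Eq.~(\ref{glue}). Once $t_j$ is fixed, choose the backtracking of pulse $j$ so large that this pulse alone gives $E(t_j)>2j$. Then choose $t_{j+1}$ so small that $E(t_j)>j$ for the combined ramp, which is possible by Eq.~(\ref{memory}) and lower semicontinuity. On the $j$th interval, $0<\as\le\sqrt{t_j/3}$. Thus $\as(t)\to0$ while $\limsup_{t\to0}E=\infty$, as stated in Case III.
\end{widetext}

\end{document}
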